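\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper, margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Regularity and separability on unparameterised path space]
{Regularity and separability of topologies on unparameterised path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unparameterised path space is the set of tree-like equivalence classes of continuous bounded variation paths or, more generally, of weakly geometric $p$-rough paths. Cass and Turner proved that its quotient topology is not metrisable, and asked whether it is completely regular. We show that, for every $p\geq1$ and in every dimension at least two, it is not even regular, and neither is any non-empty open subset. In particular, concatenation is not jointly continuous.

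We also answer their questions about separability and about the metric $d$ which compares tree-reduced representatives. The quotient topology and the topology of $d$ are separable only when $p=1$, while the latter is completely metrisable for every $p$. When $p=1$ we identify the $d$-completion and all compact sets of the quotient topology. The main tool is a continuous map into $\ell^\infty$ built from rotation numbers of $SL_2(\R)$-developments.
\end{abstract}
\maketitle

\section{Introduction}

The signature $S(X)$ of a path $X$ in a finite-dimensional vector space $V$ is its sequence of iterated integrals. Two paths have the same signature exactly when they are tree-like equivalent. This was proved by Hambly and Lyons \cite{HL} for paths of bounded variation, and by Boedihardjo, Geng, Lyons and Yang \cite{BGLY} for weakly geometric $p$-rough paths. The equivalence classes form a group $\CC_p$, the space of unparameterised paths, and approximation theorems for the signature require a topology on it. Cass and Turner \cite{CT1} compared three:
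\begin{enumerate}
\item the product topology $\chi_{\pr}$, in which convergence means convergence of each term of the signature;
\item the quotient $\chi_\tau$ of the $p$-variation topology;
\item the topology $\chi_d$ of the $p$-variation distance $d$ between suitably parameterised tree-reduced representatives.
\end{enumerate}

Their main theorem concerns $p=1$. It states that all three are separable, that $\chi_\pr$ is metrisable but not completely metrisable, that $\chi_\tau$ is not metrisable, and that $d$ is not complete. The assertion about $\chi_\tau$ is obtained by showing that it cannot be both first countable and regular. They ask whether $\chi_\tau$ is completely regular, which is the hypothesis of a duality theorem of Giles \cite{Giles} used in the study of expected signatures \cite{CO}. They also leave open whether $\chi_\tau$ is a group topology, whether $\chi_d$ is completely metrisable, and what the $d$-completion is. The sequel \cite{CT2} extends most of the theorem to $p>1$ and proves that $\chi_d$ is Polish when $p=1$. It repeats the question of complete regularity, and for $p>1$ leaves open separability and the complete metrisability of $\chi_d$.

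We answer these questions. Assume that $\dim V\geq2$; in dimension one, $\CC_p$ is the real line. Our conclusions are as follows.
\begin{itemize}
\item For every $p\geq1$, the quotient topology is not regular. The failure occurs in every non-empty open set, and among paths of arbitrarily small $p$-variation (Theorem \ref{thm:main}).
\item Consequently $\chi_\tau$ is not completely regular, is nowhere locally compact, and is not a group topology (Corollary \ref{cor:group}).
\item For $p>1$, neither $\chi_\tau$ nor $\chi_d$ is separable, but $\chi_d$ is completely metrisable (Theorem \ref{thm:main}).
\item For $p=1$, the $d$-completion is the space of all constant-speed paths. A set is $\chi_\tau$-compact if and only if it is $\chi_\pr$-closed and $d$-totally bounded (Proposition \ref{prop:completion} and Theorem \ref{thm:compact}).
\end{itemize}
The negative answer on complete regularity does not obstruct the application which prompted the question. In Proposition \ref{prop:giles} we check that the conclusion of Giles' theorem holds for $\chi_\tau$ all the same.

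\subsection{Methods and related constructions}

To disprove regularity we concatenate infinitely many paths, each of which goes out along an oscillating curve and returns along a slightly displaced copy. The displacement in one path is tied to the number of oscillations in the next. A neighbourhood of the identity tolerates any number of oscillations if the displacement is small enough, whereas along a convergent sequence the number of oscillations in each path must stay bounded. We prove the second fact by counting oscillations with a rotation number. The same invariant detects non-separability.

The thin paths generalise the rectangles of \cite{CT1}. Doubly indexed families with a similar tension between the indices were used by Fabel \cite{Fabel} to show that multiplication is discontinuous in the Hawaiian earring group. The guiding analogy for non-regularity was Schr\"oder's theorem \cite{Sch} that the sequential topology on $\N^{\N^{\N}}$ is not regular, although we use neither result. Developing large dilations of a path into a group of hyperbolic isometries goes back to \cite{HL}; see \cite{BG} for $SL_2(\R)$. The approximate additivity of rotation numbers is classical \cite{Ghys}. The tree topologies on $\CC_p$ studied in \cite{LZ,MPS} also fail to be group topologies, but they are different from $\chi_\tau$.

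\section{Signatures and unparameterised rough paths}

Throughout, $V$ is a finite-dimensional inner product space containing orthonormal vectors $e_1,e_2$, and $1\leq p<\infty$. Put $N=\lfloor p\rfloor$ and $\Delta=\{(s,t):0\leq s\leq t\leq1\}$. Let $G^N$ be the group of $N$-step truncated signatures of bounded variation paths; it is nilpotent of step $N$. The Carnot--Carath\'eodory norm $\|g\|$ is the least length of a path with truncated signature $g$. For a path $X$ in $G^N$ we write $X_{s,t}=X_s^{-1}X_t$. The constant path at the identity is denoted by $o$.

\begin{definition}
For continuous paths $X,Y:[0,1]\to G^N$ starting at the identity, set
\[
d_p(X,Y;s,t)^p=\sup_{s=t_0<\dots<t_m=t}\sum_i\big\|X_{t_{i-1},t_i}^{-1}Y_{t_{i-1},t_i}\big\|^p,
\qquad \omega_X(s,t)=d_p(o,X;s,t)^p .
\]
Write $d_p(X,Y)=d_p(X,Y;0,1)$ and $\|X\|_p=d_p(o,X)$. The space $C_p$ of weakly geometric $p$-rough paths consists of those $X$ with $\|X\|_p<\infty$, and carries the metric $d_p$.
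\end{definition}

For $p<2$ this is the usual space of $V$-valued paths with the $p$-variation norm. The inhomogeneous metric used in \cite{CT2} gives the same topology \cite[Section 8.1]{FV}. We identify a bounded variation path with its lift to $C_p$. We write $X*Y$ for concatenation, $\overleftarrow X$ for reversal, and $\lambda X$ for dilation by $\lambda\geq0$, which multiplies $d_p$ by $\lambda$.

By definition, $d_p(X,Y;s,t)^p$ is superadditive over adjacent intervals, and
\begin{equation}\label{eq:stop}
d_p(X_{\cdot\wedge s},X_{\cdot\wedge t})=\omega_X(s,t)^{1/p}\qquad\text{for }(s,t)\in\Delta .
\end{equation}
In particular $\|X*Y\|_p\leq\|X\|_p+\|Y\|_p$. We use the following standard facts, for which see \cite[Chapters 5, 7, 8 and 9]{FV} and \cite[Theorems 2.2.1 and 2.2.2]{Lyons}.

\begin{enumerate}
\item[(R1)] The space $C_p$ is complete and each $\omega_X$ is continuous on $\Delta$. Reversal, the maps $Y\mapsto X*Y$, and the lift $C_1\to C_p$ are continuous.
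\item[(R2)] The signature $S(X)_{s,t}=(S_k(X)_{s,t})_{k\geq0}\in\prod_kV^{\otimes k}$ of $X$ over $[s,t]$ is continuous on $C_p\times\Delta$. Each of its truncations is the truncated signature of a bounded variation path. It satisfies $S(X)_{s,t}S(X)_{t,u}=S(X)_{s,u}$, $S_k(\lambda X)=\lambda^kS_k(X)$ and
\[
|S_k(X)_{s,t}|\leq\frac{c^k\,\omega_X(s,t)^{k/p}}{(k/p)!},\qquad c=c(p,V).
\]
Given $k,L$ and $\epsilon>0$, there is $\delta>0$ such that $|S_k(X)_{s,t}-S_k(Y)_{s,t}|\leq\epsilon$ whenever $\omega_X(s,t)\leq L$ and $d_p(X,Y;s,t)\leq\delta$.
\item[(R3)] Let $H(X)=\sup_{s<t}\|X_{s,t}\|/(t-s)^{1/p}$. Each set $\{H\leq L\}\subset C_p$ is compact for the uniform metric $d_\infty(X,Y)=\sup_t\|X_t^{-1}Y_t\|$. On this set, uniform convergence implies convergence in $C_{p'}$ for $p<p'<N+1$.
\end{enumerate}
When the time interval is omitted from a notation, it is $[0,1]$.

\subsection{Tree-reduced paths}

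A path $X\in C_p$ is \emph{tree-reduced} if $t\mapsto S(X)_{0,t}$ is injective. All that we need to know about tree-like equivalence $\sim_\tau$ is contained in the next theorem. For its last item see \cite[Remark 1.1 and Proposition 4.1]{BGLY}.

\begin{theorem}[\cite{HL,BGLY}]\label{thm:HL}
Let $1\leq p<\infty$.
\begin{enumerate}
\item For $X,Y\in C_p$, we have $X\sim_\tau Y$ if and only if $S(X)=S(Y)$.
\item Each class other than that of $o$ contains a tree-reduced path, unique up to reparameterisation. When $p=1$ this path has minimal length in its class.
\item The set $S(C_p)$ carries a metric for which it is a real tree and all the paths $t\mapsto S(X)_{0,t}$ are continuous.
\end{enumerate}
\end{theorem}

Let $\CC_p=C_p/{\sim_\tau}$, with quotient map $\pi:X\mapsto[X]$ and product $[X][Y]=[X*Y]$. Put
\[
B(r)=\pi\{X:\|X\|_p\leq r\},\qquad
P=\{X\in C_p:\omega_X(0,t)=t\,\omega_X(0,1)\text{ for all }t\}.
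\]
If $X$ is tree-reduced then $\omega_X(0,\cdot)$ is continuous and strictly increasing. Hence each class $[X]\neq[o]$ has exactly one tree-reduced representative $X^*$ in $P$. For $[X]=[o]$ we set $X^*=o$. When $p=1$, $P$ is the set of constant-speed paths.

\begin{definition}[\cite{CT1,CT2}]
The topology $\chi_\pr$ on $\CC_p$ is induced by $S$ from the product topology. The topology $\chi_\tau$ is the quotient topology of $\pi$. The topology $\chi_d$ is that of the metric $d([X],[Y])=d_p(X^*,Y^*)$.
\end{definition}

Since $S$ and $\pi$ are continuous, $\chi_\pr\subseteq\chi_\tau\subseteq\chi_d$, and so all three are Hausdorff. We record two consequences of the tree structure.

\begin{lemma}\label{lem:sub}
If $Y$ is tree-reduced and $X\sim_\tau Y$, then there is a strictly increasing function $\kappa:[0,1]\to[0,1]$ such that $S(X)_{\kappa(u),\kappa(v)}=S(Y)_{u,v}$ for all $(u,v)\in\Delta$.
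\end{lemma}
\begin{proof}
Put $x_t=S(X)_{0,t}$ and $y_u=S(Y)_{0,u}$. A continuous path in a real tree covers the arc between its endpoints, so $\kappa(u)=\max\{t:x_t=y_u\}$ exists. If $u<v$, then $x|_{[\kappa(u),1]}$ joins $y_u$ to $y_1$ and therefore visits $y_v\neq y_u$. Thus $\kappa(v)>\kappa(u)$, and $S(X)_{\kappa(u),\kappa(v)}=y_u^{-1}y_v$.
\end{proof}

\begin{lemma}\label{lem:local}
If the projection of $Y\in C_p$ to $V$ is injective on a neighbourhood of each point of $(0,1)$, then $Y$ is tree-reduced.
\end{lemma}
\begin{proof}
The path $y_u=S(Y)_{0,u}$ is also locally injective on $(0,1)$. Suppose that $y_s=y_t$ with $s<t$. The tree distance from $y_s$ to $y_u$ attains its maximum over $u\in[s,t]$ at an interior point, near which $y$ parameterises an arc. Along an arc in a real tree, the distance from a fixed point has the form $a+|r-r_0|$ in the arclength $r$. Such a function has no interior local maximum, which is a contradiction.
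\end{proof}

Let $\gamma_v$ be the linear path with increment $v$. By an \emph{axis path} we mean a piecewise linear path which runs without pausing through segments $\gamma_{t_1v_1},\dots,\gamma_{t_mv_m}$, where the $t_i$ are non-zero and the $v_i$ alternate between $e_1$ and $e_2$. Axis paths are locally injective.

\section{Rotation numbers of unparameterised paths}

Define a linear map $A:V\to\mathfrak{sl}_2(\R)$, extended multiplicatively to tensors, and its development by
\[
A(v)=\begin{pmatrix}0&\langle v,e_1\rangle\\ \langle v,e_2\rangle&0\end{pmatrix},
\qquad M(X)_{s,t}=\sum_{k\geq0}A\big(S_k(X)_{s,t}\big).
\]
By (R2) the series converges uniformly when $\omega_X(s,t)$ is bounded. So $M$ inherits from (R2) multiplicativity, continuity and the uniform continuity statement. For bounded variation paths $M$ solves $dM=MA(dX)$, so $\det M=1$. The same is then true in general, because each Taylor coefficient of $\lambda\mapsto\det M(\lambda X)_{s,t}$ depends only on a truncation of the signature.

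Let $\widetilde G$ be the universal covering group of $SL_2(\R)$, realised as the fixed-endpoint homotopy classes of paths $(g_u)$ starting at the identity matrix $I$. For $g\in\widetilde G$, let $\theta(g)$ be the total change in the argument of the row vector $(1,0)g_u$, \emph{measured in full turns}. Let $\zeta$ be the class of the loop of rotations with $\theta(\zeta)=1$. It is central, and $\theta(\zeta g)=1+\theta(g)$.

\begin{definition}
Let $h(X)_{s,t}\in\widetilde G$ be the class of the path $[s,t]\ni u\mapsto M(X)_{s,u}$, and put $q(X;s,t)=\theta(h(X)_{s,t})$.
\end{definition}

Note that $h(X)_{s,t}h(X)_{t,u}=h(X)_{s,u}$, and that $q$ does not depend on the space $C_p$ in which $X$ is viewed.

\begin{lemma}\label{lem:q}
The following hold, with constants depending on $p$ and $V$.
\begin{enumerate}
\item The element $h(X)_{s,t}$ depends only on $S(X)_{s,t}$, and $q$ is continuous on $C_p\times\Delta$.
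\item For $s\leq t\leq u$, we have $|q(X;s,u)-q(X;s,t)-q(X;t,u)|\leq\frac12$.
\item There is $K$ such that $|q(X;s,t)|\leq K(1+\omega_X(s,t))$. If $\gamma$ is an axis path with $m$ segments, then $|q(\gamma)|\leq m$.
\item For every $L\geq1$ there is $K_L$ such that
\[
|q(X;s,t)-q(Y;s,t)|\leq2+\frac{2\,\omega_X(s,t)}{L}+K_L\,d_p(X,Y;s,t)^p .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $(\lambda,u)\mapsto M(\lambda X)_{s,u}$ is continuous on $[0,1]\times[s,t]$, and equals $I$ when $\lambda=0$ or $u=s$. Hence $h(X)_{s,t}$ is also the class of the path
\[
[0,1]\ni\lambda\mapsto\sum_k\lambda^kA(S_k(X)_{s,t}).
\]
This path is determined by the signature, and varies continuously in the uniform norm with $(X,s,t)$.

(2) Put $\xi=(1,0)M(X)_{s,t}$. We must compare the changes in argument of $\xi M(X)_{t,v}$ and $(1,0)M(X)_{t,v}$ over $v\in[t,u]$. They are equal if $\xi$ is a multiple of $(1,0)$. Otherwise the two vectors remain linearly independent, so the difference of their arguments stays in an interval of length $\frac12$.

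(3) For any $\epsilon>0$, cutting each time $\omega_X$ reaches $\epsilon$ and using superadditivity divides $[s,t]$ into
\begin{equation}\label{eq:cut}
J\leq1+\omega_X(s,t)/\epsilon
\end{equation}
intervals $[a,b]$ with $\omega_X(a,b)\leq\epsilon$. By (R2) we can fix $\epsilon$ so small that $M(X)_{a,u}-I$ has operator norm less than $1$ throughout any such interval. Then $|q(X;a,b)|\leq\frac14$, and (2) gives $|q(X;s,t)|\leq J$. On a segment of an axis path, $A(e_i)^2=0$ implies that $(1,0)M$ stays on a straight line segment missing the origin. So $|q|\leq\frac12$ on each segment, and (2) gives the second claim.

(4) Suppose first that $\omega_X(a,b)\leq L$, and put $D=d_p(X,Y;a,b)^p$. The matrices $M(X)_{a,u}$, $u\in[a,b]$, are bounded in terms of $L$ and have determinant one. So $\xi_u=(1,0)M(X)_{a,u}$ is bounded away from zero in terms of $L$. By uniform continuity there is $\delta=\delta(L)>0$ such that $D\leq\delta$ implies
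\[
|(1,0)M(Y)_{a,u}-\xi_u|<|\xi_u|\qquad\text{for all }u\in[a,b],
\]
and hence $|q(X;a,b)-q(Y;a,b)|\leq\frac14$. If $D>\delta$, then $\omega_Y(a,b)\leq2^p(L+D)$, and (3) bounds the same difference by $K(2+L+2^p(L+D))\leq K_LD$ for a suitable $K_L$. In both cases the difference is at most $\frac14+K_LD$.

Now divide $[s,t]$ as in \eqref{eq:cut} with $\epsilon=L$. Applying (2) to both paths, and using the superadditivity of $d_p^p$, we obtain
\[
|q(X;s,t)-q(Y;s,t)|\leq(J-1)+\tfrac14J+K_L\,d_p(X,Y;s,t)^p.\qedhere
\]
\end{proof}

The additive constants in this lemma disappear under rescaling. Define
\[
R_n(X;s,t)=\frac1n\,q\big(n^{1/p}X;s,t\big),\qquad R=(R_n)_{n\geq1}.
\]

\begin{proposition}\label{prop:R}
The map $R:C_p\times\Delta\to\ell^\infty$ is norm-continuous, and $R(X;s,t)$ depends only on $S(X)_{s,t}$. The sequence $R(\gamma)$ belongs to the closed subspace $c_0$ of null sequences if $\gamma$ is an axis path, or if $p>1$ and $\gamma$ has bounded variation.
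\end{proposition}
\begin{proof}
Dilation by $n^{1/p}$ multiplies $\omega_X$ and $d_p^p$ by $n$. Lemma \ref{lem:q} therefore gives
\begin{align}
|R_n(X;s,t)|&\leq K/n+K\omega_X(s,t),\label{eq:R1}\\
|R_n(X;s,t)-R_n(Y;s,t)|&\leq2/n+2\|X\|_p^p/L+K_L\,d_p(X,Y)^p.\label{eq:R2}
\end{align}
In particular $R$ takes values in $\ell^\infty$. Let $(X_j,s_j,t_j)\to(X,s,t)$, so that
\[
\epsilon_j:=\omega_X(s\wedge s_j,s\vee s_j)+\omega_X(t\wedge t_j,t\vee t_j)\to0.
\]
Compare each of $[s,t]$ and $[s_j,t_j]$ with $[s\wedge s_j,t\vee t_j]$, using Lemma \ref{lem:q}(2) and \eqref{eq:R1}. This gives $|R_n(X;s_j,t_j)-R_n(X;s,t)|\leq K'(1/n+\epsilon_j)$ for a constant $K'$. Together with \eqref{eq:R2},
\[
\limsup_{j\to\infty}\ \sup_{n\geq n_0}|R_n(X_j;s_j,t_j)-R_n(X;s,t)|\leq\frac{K'+2}{n_0}+\frac{2\|X\|_p^p}{L}.
\]
Each $R_n$ is continuous, so the same bound holds with the supremum taken over all $n$. Letting $n_0,L\to\infty$ proves continuity.

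The dependence on the signature alone follows from Lemma \ref{lem:q}(1). By Lemma \ref{lem:q}(3), $R_n(\gamma)=O(1/n)$ for an axis path. The case $p=1$ of the same item gives $R_n(\gamma)=O(n^{1/p-1})$ for a bounded variation path.
\end{proof}

Next we find a loop which is invisible in $G^N$ but is seen by the rotation number.

\begin{lemma}\label{lem:loop}
There is an axis path $\sigma$, with first segment parallel to $e_1$ and last segment parallel to $e_2$, such that $h(\sigma)=\zeta$ and $S_k(\sigma)=0$ for $1\leq k\leq N$.
\end{lemma}
\begin{proof}
Let $\Gamma\subset\CC_p$ be the subgroup generated by the classes $[\gamma_{te_i}]$, for $t\in\R$ and $i=1,2$. The homomorphism $h:\Gamma\to\widetilde G$ is onto, because $\widetilde G$ is connected and $A(e_1),A(e_2)$ generate its Lie algebra. Being connected and semisimple, $\widetilde G$ equals its commutator subgroup. Thus $h$ maps every term of the lower central series of $\Gamma$ onto $\widetilde G$. The $(N+1)$st term has trivial image in $G^N$. So some $g\in\Gamma$ has $h(g)=\zeta$ and trivial image in $G^N$. Since $\zeta$ is central, every conjugate of $g$ has the same two properties.

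Choose a conjugate which is a product of as few generators as possible. Its factors are non-trivial and alternate in direction. There are at least two, since it is a non-trivial element with zero increment. The first and last have different directions, as otherwise a cyclic permutation would merge them. After a cyclic permutation, the first is parallel to $e_1$.
\end{proof}

Fix such a $\sigma$, run at constant speed, and let $l$ be its length. Define the constant-speed axis paths
\[
z_n=n^{-1/p}\,(\underbrace{\sigma*\dots*\sigma}_{n\text{ copies}}),\qquad n\in\N=\{1,2,\dots\}.
\]
They are bounded in $C_p$, but no insertion of tree-like pieces can make a subsequence converge.

\begin{proposition}\label{prop:z}
We have $\|z_n\|_p\leq2l$ for all $n$. If $a>0$, if $(X_j)$ converges in $C_p$, and if $S(X_j)_{s_j,t_j}=S(az_{n_j})$ for some $(s_j,t_j)\in\Delta$, then $(n_j)$ is bounded.
\end{proposition}
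\begin{proof}
The lift of $\sigma*\dots*\sigma$ to $G^N$ returns to the identity after each copy, so its increments have norm at most $2l$. Over any partition their norms sum to at most $nl$. Hence $\|z_n\|_p^p\leq(2l)^{p-1}l$.

For the second claim we may dilate so that $a=1$. If it fails, pass to a subsequence along which $n_j\to\infty$ and $(s_j,t_j)$ converges. By Proposition \ref{prop:R}, the elements $R(z_{n_j})=R(X_j;s_j,t_j)$ of $c_0$ converge in norm. This forces $R_{n_j}(z_{n_j})\to0$. However, $R_n(z_n)=\theta(\zeta^n)/n=1$ for every $n$.
\end{proof}

\section{The quotient and metric topologies}

\subsection{Regularity}

We construct a closed set which cannot be separated from the identity.

\begin{proposition}\label{prop:F}
For every $r>0$ there is a $\chi_\tau$-closed set $F\subset B(r)\setminus\{[o]\}$ with the following property. If $U,U'\in\chi_\tau$ satisfy $[o]\in U$ and $F\subset U'$, then $U\cap U'\cap B(r)\neq\emptyset$.
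\end{proposition}
\begin{proof}
For $n\in\N$ and $m\in\N\cup\{\infty\}$, let $w_{n,m}$ be the path which runs
\[
z_n,\qquad\gamma_{e_1/m},\qquad\overleftarrow{z_n},\qquad\gamma_{e_2/m}
\]
on the four successive quarters of $[0,1]$, where $1/\infty=0$. Then $w_{n,\infty}\sim_\tau o$ and $\|w_{n,m}\|_p\leq4l+2$. For finite $m$, the directions prescribed in Lemma \ref{lem:loop} make $w_{n,m}$ an axis path which begins parallel to $e_1$ and ends parallel to $e_2$.

Put $a_k=2^{-k}r/(4l+2)$ and $u_k=1-2^{-k}$. Given $\nu=(n_1,n_2,\dots)\in\N^\N$, let $W^{\nu,k}$ be the path which runs
\[
a_i\,w_{n_i,n_{i+1}}\quad\text{on }[u_{i-1},u_i],\qquad i=1,\dots,k,
\]
and is constant on $[u_k,1]$. It depends only on $n_1,\dots,n_{k+1}$, and $W^{\nu,0}=o$. By \eqref{eq:stop}, $d_p(W^{\nu,k-1},W^{\nu,k})\leq2^{-k}r$. These paths therefore converge to some $W^\nu\in C_p$, and
\begin{equation}\label{eq:tail}
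d_p(W^{\nu,k},W^\nu)\leq2^{-k}r,\qquad\|W^{\nu,k}\|_p\leq r,\qquad\|W^\nu\|_p\leq r.
\end{equation}
On each $[0,u_k]$ the path $W^\nu$ is an axis path. By Lemma \ref{lem:local} it is tree-reduced, and in particular $[W^\nu]\neq[o]$. Define
\[
F=\{[W^\nu]:\nu\in\N^\N\}.
\]

We first show that $\pi^{-1}(F)$ is closed. Let $X_j\to X$ in $C_p$, where $X_j\sim_\tau W^{\nu_j}$ and $\nu_j=(n^j_k)_{k\geq1}$. Fix $k$. The tree-reduced path $W^{\nu_j}$ contains $a_kz_{n^j_k}$ as a subpath. By Lemma \ref{lem:sub}, $X_j$ has signature $S(a_kz_{n^j_k})$ over some interval. Proposition \ref{prop:z} now shows that $\sup_jn^j_k<\infty$. Since this holds for every $k$, we may pass to a subsequence along which $\nu_j$ converges coordinatewise to some $\nu\in\N^\N$. For each $k$ we then have $W^{\nu_j,k}=W^{\nu,k}$ for large $j$, so $W^{\nu_j}\to W^\nu$ by \eqref{eq:tail}. Consequently
\[
S(X)=\lim_jS(X_j)=\lim_jS(W^{\nu_j})=S(W^\nu),
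\]
and $[X]\in F$.

Now let $U$ and $U'$ be as in the statement. We choose $\nu$ recursively so that $[W^{\nu,k}]\in U$ for all $k\geq0$. Take $n_1=1$, and suppose that $n_1,\dots,n_k$ have been chosen with $[W^{\nu,k-1}]\in U$. Let $Z_m$ follow $W^{\nu,k-1}$ until time $u_{k-1}$, run $a_kw_{n_k,m}$ on $[u_{k-1},u_k]$, and then remain constant. As $Z_\infty\sim_\tau W^{\nu,k-1}$, the path $Z_\infty$ lies in the open set $\pi^{-1}(U)$. Moreover $\|Z_m-Z_\infty\|_1=2a_k/m$, so $Z_m\to Z_\infty$ in $C_p$ by (R1). We take for $n_{k+1}$ any finite $m$ with $Z_m\in\pi^{-1}(U)$. Then $W^{\nu,k}=Z_m$, which completes the recursion.

The classes $[W^{\nu,k}]$ lie in $U\cap B(r)$ and converge in $\chi_\tau$ to $[W^\nu]\in F$. They therefore lie in $U'$ for large $k$.
\end{proof}

\subsection{Separability}

When $p>1$, oscillations can be placed at infinitely many scales of a single path, and $R$ records which scales were used. For a Lipschitz path $\gamma$, define another Lipschitz path $\gamma^{(n)}$ as follows. On the first half of each interval $[(i-1)/n,i/n]$ it runs $n^{-1/p}\sigma$. On the second half it runs $\gamma|_{[(i-1)/n,i/n]}$ at twice the original speed.

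\begin{lemma}\label{lem:insert}
Let $p>1$ and let $\gamma$ be Lipschitz with $H(\gamma)<6l$. Then $R_n(\gamma^{(n)})=1+R_n(\gamma)$ for all $n$. Moreover $d_\infty(\gamma^{(n)},\gamma)\to0$, and $H(\gamma^{(n)})<6l$ for large $n$.
\end{lemma}
\begin{proof}
Since $\zeta$ is central, $h(n^{1/p}\gamma^{(n)})=\zeta^nh(n^{1/p}\gamma)$. This proves the first claim.

Let $\Lambda$ be the Lipschitz constant of $\gamma$, and take $n$ with $\Lambda\leq ln^{1-1/p}$. The speed of $\gamma^{(n)}$ is then at most $2ln^{1-1/p}$, so
\[
\|\gamma^{(n)}_{s,t}\|\leq2l(t-s)^{1/p}\qquad\text{if }t-s\leq1/n.
\]
The lifts of $\gamma^{(n)}$ and $\gamma$ to $G^N$ agree at the times $i/n$. Hence $d_\infty(\gamma^{(n)},\gamma)\leq2ln^{-1/p}+\Lambda/n$. If $t-s>1/n$, let $s'$ and $t'$ be the first and last multiples of $1/n$ in $[s,t]$. Then $\|\gamma^{(n)}_{s,t}\|\leq\|\gamma_{s',t'}\|+4ln^{-1/p}$, and so
\[
\frac{\|\gamma^{(n)}_{s,t}\|}{(t-s)^{1/p}}\leq
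\begin{cases}
\Lambda n^{-(1-1/p)/2}+4l,&\text{if }1/n<t-s\leq n^{-1/2},\\
H(\gamma)+4ln^{-1/(2p)},&\text{if }t-s>n^{-1/2}.
\end{cases}
\]
Both bounds are less than $6l$ for large $n$.
\end{proof}

\begin{proposition}\label{prop:sep}
If $p>1$, then $\chi_\tau$ contains continuum many pairwise disjoint non-empty open sets.
\end{proposition}
\begin{proof}
Let $\mathcal H=\{H\leq6l\}$. Each $R_m$ is $d_\infty$-continuous on $\mathcal H$, by (R3) and Lemma \ref{lem:q}(1) applied in $C_{p'}$. Put $\epsilon_k=2^{-k-2}$. We construct integers $n_k$ and Lipschitz paths $Y^\beta$ with $H(Y^\beta)<6l$, indexed by finite binary words $\beta$. Start with $Y^\emptyset=o$. Given $n_1,\dots,n_{k-1}$ and the paths indexed by words of length $k-1$, set
\[
Y^{\beta0}=Y^\beta,\qquad Y^{\beta1}=(Y^\beta)^{(n_k)}.
\]
By Lemma \ref{lem:insert} and Proposition \ref{prop:R}, we can choose $n_k$ so large that, for each of these finitely many words $\beta$,
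\begin{gather*}
H(Y^{\beta1})<6l,\qquad d_\infty(Y^{\beta1},Y^\beta)\leq\epsilon_k,\qquad|R_{n_k}(Y^\beta)|\leq\epsilon_k,\\
|R_{n_i}(Y^{\beta1})-R_{n_i}(Y^\beta)|\leq\epsilon_k\quad\text{for all }i<k.
\end{gather*}
For $\alpha\in\{0,1\}^\N$ the paths $Y^{\alpha_1\dots\alpha_k}$ converge uniformly to some $Y^\alpha\in\mathcal H$. Lemma \ref{lem:insert} gives $|R_{n_k}(Y^{\alpha_1\dots\alpha_k})-\alpha_k|\leq\epsilon_k$, and therefore
\[
|R_{n_k}(Y^\alpha)-\alpha_k|\leq\sum_{i\geq k}\epsilon_i\leq\tfrac14\qquad\text{for all }k.
\]
Thus the points $R(Y^\alpha)\in\ell^\infty$ are at mutual distance at least $\frac12$. By Proposition \ref{prop:R}, $R$ descends to a continuous map on $(\CC_p,\chi_\tau)$. The preimages of the open balls of radius $\frac14$ about these points are the required sets.
\end{proof}

\subsection{Complete metrisability and the main theorem}

\begin{theorem}\label{thm:main}
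Let $\dim V\geq2$ and $1\leq p<\infty$.
\begin{enumerate}
\item The space $(\CC_p,\chi_\tau)$ is not regular. Neither is any non-empty open subspace, nor any subspace $B(r)$ with $r>0$.
\item Each of $\chi_\tau$ and $\chi_d$ is separable if and only if $p=1$.
\item The topology $\chi_d$ is completely metrisable. It is Polish if and only if $p=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:F} shows that $B(r)$ is not regular. Every $\chi_\tau$-open set containing $[o]$ contains some $B(r)$, since its preimage contains a ball about $o$. Subspaces of regular spaces are regular, so no such open set is regular. By (R1) the left translations of $\CC_p$ are $\chi_\tau$-continuous, and hence are homeomorphisms. This proves item 1.

Separability for $p=1$ is part of the main theorem of \cite{CT1}. For $p>1$, item 2 follows from Proposition \ref{prop:sep} and the inclusion $\chi_\tau\subseteq\chi_d$.

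For item 3, whose case $p=1$ is due to \cite{CT2}, define
\[
O_k=\{X\in C_p:S(X)_{s,t}\neq S(o)\text{ whenever }t-s\geq1/k\}.
\]
This set is open, because $S$ is continuous on $C_p\times\Delta$ and the pairs $(s,t)$ in question form a compact set. The intersection of the $O_k$ is the set of tree-reduced paths. The set $P$ is closed, since $|\omega_X(0,t)^{1/p}-\omega_Y(0,t)^{1/p}|\leq d_p(X,Y)$. Hence $[X]\mapsto X^*$ is an isometry of $(\CC_p,d)$ onto
\[
\{o\}\cup\Big(P\cap\bigcap_{k\geq1}O_k\Big),
\]
which is a $G_\delta$ subset of $C_p$. A $G_\delta$ subset of a complete metric space is completely metrisable \cite[Theorem 3.11]{Kechris}. The last assertion follows from item 2.
\end{proof}

\begin{corollary}\label{cor:group}
The space $(\CC_p,\chi_\tau)$ is not completely regular, and no point has a compact neighbourhood. Its group multiplication is not jointly continuous.
\end{corollary}
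\begin{proof}
Completely regular spaces, compact Hausdorff spaces and topological groups are all regular. Inversion is $\chi_\tau$-continuous by (R1), so it is multiplication which fails to be continuous.
\end{proof}

\begin{remark}
All paths constructed in Proposition \ref{prop:F} lie in the $d_p$-closure of the piecewise linear paths. The same proof therefore shows that $\Omega/{\sim_\tau}$, with its own quotient topology, is not regular for any subspace $\Omega\subset C_p$ containing this closure. This covers the geometric $p$-rough paths and, when $p=1$, the absolutely continuous paths.
\end{remark}

\section{Compact sets and measures}

Uniform approximation by the signature takes place on compact sets, and the results of \cite{CO} rest on a duality between functions and measures. We finish by examining both for the quotient topology.

\subsection{Completion and compactness}

In this subsection $p=1$. For Lipschitz paths, $d_1$ is the $L^1$ distance between derivatives.

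\begin{proposition}\label{prop:completion}
The map $[\gamma]\mapsto\gamma^*$ identifies the completion of $(\CC_1,d)$ with the set $P\subset C_1$ of all constant-speed paths.
\end{proposition}
\begin{proof}
Since $P$ is closed in $C_1$, only density needs proof. Let $\gamma\in P$ have speed $L>0$, and approximate $\gamma'$ in $L^1$ by a step function. Moving each value to a nearest point of the sphere of radius $L$ at most doubles the error. As $\dim V\geq2$, an arbitrarily small further change within the sphere ensures that no two consecutive values are opposite. The integral of the resulting function belongs to $P$, and is tree-reduced by Lemma \ref{lem:local}.
\end{proof}

\begin{lemma}\label{lem:tb}
If $\gamma_j\to\gamma$ in $C_1$, then $\{\gamma_j^*:j\in\N\}$ is totally bounded in $C_1$.
\end{lemma}
\begin{proof}
For a path $\eta$ and an interval $T$ with endpoints $s\leq t$, put $e(\eta;T)=\omega_\eta(s,t)-|\eta_t-\eta_s|$. This is non-negative, continuous in the endpoints, and increases with $T$. Given $\epsilon>0$, choose a partition of $[0,1]$ into intervals $T_1,\dots,T_J$ with $\sum_ie(\gamma;T_i)<\epsilon$. The same inequality holds for $\gamma_j$ when $j$ is large.

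Fix such a $j$ with $\eta:=\gamma_j^*\neq o$. The length $L$ of $\eta$ is at most $L_0=\sup_j\|\gamma_j\|_1$. Let $\kappa$ be given by Lemma \ref{lem:sub} for $X=\gamma_j$ and $Y=\eta$. The non-empty sets among $U_i=\kappa^{-1}(T_i)$ are intervals which partition $[0,1]$. For $u<v$ in $U_i$, the path $\eta|_{[u,v]}$ is tree-reduced and equivalent to $\gamma_j|_{[\kappa(u),\kappa(v)]}$. It has the same increment and, by Theorem \ref{thm:HL}, no greater length. Hence $e(\eta;U_i)\leq e(\gamma_j;T_i)$.

Let $v_i$ be a unit vector in the direction of the increment of $\eta$ over $U_i$, chosen arbitrarily if that increment vanishes. Since $|\eta'|=L$ almost everywhere,
\[
\sum_i\int_{U_i}|\eta'_t-Lv_i|^2\,dt=2L\sum_ie(\eta;U_i)\leq2L_0\epsilon.
\]
So all but finitely many of the $(\gamma_j^*)'$ lie within $L^1$ distance $\sqrt{2L_0\epsilon}$ of the set of step functions which are bounded by $L_0$ and have at most $J$ steps. That set is compact in $L^1$, and $\epsilon$ was arbitrary.
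\end{proof}

\begin{theorem}\label{thm:compact}
A set $Q\subset\CC_1$ is $\chi_\tau$-compact if and only if it is $\chi_\pr$-closed and $d$-totally bounded.
\end{theorem}
\begin{proof}
If $Q$ is $d$-totally bounded, then $\{\gamma^*:[\gamma]\in Q\}$ has compact closure in $C_1$. The image of this closure is a $\chi_\tau$-compact set containing $Q$. If $Q$ is also $\chi_\pr$-closed, then it is $\chi_\tau$-closed and hence compact.

Conversely, let $Q$ be $\chi_\tau$-compact. It is then compact, and so closed, in $\chi_\pr$. If it is not totally bounded, it contains an infinite set $E$ whose mutual $d$-distances are bounded away from zero. By Lemma \ref{lem:tb}, a sequence in $\pi^{-1}(E)$ which converges in $C_1$ meets only finitely many classes. Each class is closed in $C_1$, so every subset of $E$ is $\chi_\tau$-closed. Thus $E$ is an infinite closed discrete subset of $Q$, which is impossible.
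\end{proof}

\subsection{The strict topology without complete regularity}

Let $p\geq1$, and let $C_b$ be the space of bounded continuous real functions on $(\CC_p,\chi_\tau)$. The strict topology \cite{Giles} on $C_b$ is generated by the seminorms $\sup|f\psi|$. Here $\psi$ ranges over the bounded functions for which each set $\{|\psi|\geq\epsilon\}$, $\epsilon>0$, lies in a compact set. Giles identifies the dual for completely regular spaces. The argument below is a standard one (compare \cite{vR}). We include it to show that the injectivity of the signature can replace complete regularity.

\begin{proposition}\label{prop:giles}
Integration identifies the finite signed Radon measures on $(\CC_p,\chi_\tau)$ with the dual of $C_b$ in the strict topology.
\end{proposition}
\begin{proof}
Given such a measure $\mu$, choose increasing compact sets $Q_n$ with $|\mu|(\CC_p\setminus Q_n)\leq4^{-n}$, and put $\psi=\sum_n2^{-n}1_{Q_n}$. Then $\int\psi^{-1}d|\mu|<\infty$, so integration against $\mu$ is strictly continuous.

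Conversely, let $\Phi$ be a strictly continuous linear functional. After scaling, $|\Phi f|\leq\sup|f\psi|$ for some $\psi$ as above with $|\psi|\leq1$. Choose compact sets $Q_n$ outside which $|\psi|\leq2^{-n}$. Then
\[
|\Phi f|\leq\sup_{n\geq1}\,2^{1-n}\sup_{Q_n}|f|.
\]
Apply the Hahn--Banach theorem in the $c_0$-sum of the spaces $C(Q_n)$, followed by the Riesz representation theorem. We obtain Radon measures $\mu_n$ on $Q_n$ with $\sum_n|\mu_n|(Q_n)\leq1$ such that $\sum_n2^{1-n}\mu_n$ represents $\Phi$.

Finally, suppose that a finite signed Radon measure $\mu$ annihilates $C_b$. Its image $S_*\mu$ annihilates every bounded continuous function on the Polish space $\prod_kV^{\otimes k}$, and so is zero. Since $S$ is continuous and injective on $\CC_p$, we have $\mu(Q)=S_*\mu(S(Q))=0$ for every compact $Q$. Inner regularity gives $\mu=0$.
\end{proof}

\end{document}
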